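\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
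\newcommand{\cris}{{\mathrm{cris}}}
\newcommand{\ur}{{\mathrm{ur}}}
\newcommand{\Sh}{S^{h,\Box}_{\bar\rho}}
\newcommand{\Rh}{R^{\cris,h,\Box}_{\bar\rho}}

\begin{document}
\title{The $p$-power torsion in prismatic deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Min has constructed a deformation ring from finitely generated prismatic $F$-crystals of height at most $h$, which agrees with Kisin's crystalline deformation ring up to $p$-power torsion. Let $p$ be odd and let $K$ be a $p$-adic field of ramification degree $e$. We show that this torsion is nonzero for some residual representation whenever $eh\geq p-1$, with the possible exception of $(K,h)=(\bQ_p,p-1)$. If $eh<p-1$ and either $e=1$ or $h=1$, we show that the two rings are always equal. In height one we also recover Kisin's ring exactly, over every $K$, from finite projective prismatic $F$-crystals.
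\end{abstract}
\tableofcontents

\section{Introduction}

Kisin \cite{Kis08} defines the crystalline deformation ring as a closure of points of characteristic zero, so it is difficult to recognise its points with values in an Artinian ring. Min \cite{Min26} has recently given a deformation problem in terms of prismatic $F$-crystals, and has shown that it yields Kisin's ring up to $p$-power torsion. The torsion affects the special fiber, which is where a moduli description is most wanted. In this note we study when it is present.

Let $p$ be an odd prime. Let $K/\bQ_p$ be an extension of degree $d$, with residue field $k$, ramification degree $e$ and uniformiser $\pi$. Write $(\fS=W(k)[[u]],E)$ for the Breuil--Kisin prism of $\pi$, and $\fS^{(1)}$ for its self-product in the absolute prismatic site of $\cO_K$. Let $A$ be a finite Artinian $\bZ_p$-algebra and put $\fS_A=\fS\otimes_{\bZ_p}A$. An $A$-representation of $G_K$ is the same thing as a Laurent $F$-crystal, that is, an \'etale $\varphi$-module $M$ over $\fS_A[1/u]$ with a descent datum over $\fS^{(1)}$.

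\begin{dfn}
A \emph{stable lattice} is a finitely generated $\fS_A$-submodule $\fM\subset M$ with $\fM[1/u]=M$ to which the descent datum restricts. It is a \emph{model} if $\varphi^*\fM\subset\fM$. A model has \emph{height at most $h$} if $E^h\fM\subset\varphi^*\fM$.
\end{dfn}

Models need not be projective over $\fS_A$. Let $\bF$ be a finite field of characteristic $p$, put $W=W(\bF)$, and let $\bar\rho:G_K\to\GL_n(\bF)$ have framed deformation ring $R^\Box_{\bar\rho}$. Let $\Rh$ be Kisin's crystalline quotient for Hodge--Tate weights in $[0,h]$.

\begin{thm}[\cite{Min26}]\label{min}
Suppose that $\bar\rho$ has a model of height at most $h$. The framed deformations having a model of height at most $h$ are pro-represented by a quotient $\Sh$ of $R^\Box_{\bar\rho}$, and $\Sh/\Sh[p^\infty]=\Rh$.
\end{thm}

If $\bar\rho$ has no such model, both rings are taken to be zero. Our main result is the following.

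\begin{thm}[Theorems \ref{exact}, \ref{vanishing}, \ref{unramified}, \ref{ramified}]\label{main}
Let $h\geq1$.
\begin{enumerate}
\item Suppose that $eh<p-1$, and that $e=1$ or $h=1$. Then $\Sh=\Rh$ for every $\bar\rho$, and the universal prismatic $F$-crystal is finite free.
\item Suppose that $eh\geq p-1$ and $(K,h)\neq(\bQ_p,p-1)$. Then there are $\bF$, $n$ and $\bar\rho$ such that $\Sh[p^\infty]\neq0$.
\item For every $K$ and $\bar\rho$, the ring $R^{\cris,1,\Box}_{\bar\rho}$ is the smallest quotient of $R^\Box_{\bar\rho}$ through which all deformations with a finite projective model of height at most $1$ factor. Here the coefficient rings may have any finite extension of $\bF$ as residue field.
\end{enumerate}
\end{thm}

\begin{cor}
If $K\neq\bQ_p$ is unramified, then $\Sh=\Rh$ for all $\bar\rho$ if and only if $h\leq p-2$. For arbitrary $K$, we have $S^{1,\Box}_{\bar\rho}=R^{\cris,1,\Box}_{\bar\rho}$ for all $\bar\rho$ if and only if $e\leq p-2$.
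\end{cor}

Ramakrishna's flat deformation ring \cite{Ram93} lies between the last two rings, and our examples in height one come from finite flat group schemes. So that ring, too, is $\bZ_p$-flat for all $\bar\rho$ exactly when $e\leq p-2$.

Let us explain where the torsion comes from. Take $K=\bQ_p$ and $h=p$, and let $\bar\rho$ be the nonsplit reduction of a generic ordinary lattice $T$ of weights $0,1$. Every crystalline lift of $\bar\rho$ with weights in $[0,p]$ is reducible. But $T(1-p)$ also lifts $\bar\rho$, and a crystalline extension of $T(1-p)$ by $T$ can reduce to a first order deformation with no stable line. This is a point of $\Sh$ and not of $\Rh$.

The difficulty for large $h$ is to control all crystalline lifts, since a fixed $\bar\rho$ acquires more of them as $h$ grows. We use models on which the Sen operator has a long Jordan block. Such models are rigid. Over ramified fields we combine this with a point count on the Emerton--Gee stack, which allows us to raise $h$ one step at a time.

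Liu \cite{Liu07} had earlier obtained Kisin's ring up to torsion from torsion crystalline representations. The case $e=1$ of (1) is essentially Fontaine--Laffaille theory, and we reduce to that theory by an argument of Gee--Liu--Savitt \cite{GLS14}; see also \cite{Bar20}. In height one, projective models are parametrised by Kisin's moduli of finite flat models \cite{Kis09}, whose image in the deformation space was studied by Hellmann \cite{Hel12}. The relevant local model is that of Pappas--Rapoport \cite{PR03} with the determinant condition removed. For the local model with this condition, see also \cite{MWY}. Lacking a reference, we prove the flatness that we need in Section \ref{heightone}. The integral Sen operator comes from \cite{BL22,GMW23}, and it is used to constrain reductions of crystalline representations in \cite{BGK26}.

\begin{rmk}
For odd $p$, two cases remain open: $eh<p-1$ with $e,h\geq2$, and $(K,h)=(\bQ_p,p-1)$. We expect that there is no torsion in these cases, but we have not proved it. We do not treat $p=2$.
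\end{rmk}

\section{Prismatic models}

Let $\chi$ be the cyclotomic character and $\omega$ its reduction. We normalise Hodge--Tate weights so that $\chi^{-1}$ has weight $1$. A crystalline lattice $T$ has coefficients in the ring of integers $\cO$ of a $p$-adic field, with uniformiser $\varpi$, and we put $\bar T=T/\varpi$. By \cite{BS23}, it corresponds to a free Breuil--Kisin module $\fM(T)$ with a descent datum. The weights of $T$ at an embedding $\sigma$ of $K$ are the exponents of the elementary divisors of $\varphi$ at $u=\sigma(\pi)$.

Let $K_\infty$ be the Kummer tower of $\pi$. We use the following results of \cite{Kis06}. Restriction to $G_{K_\infty}$ is fully faithful on crystalline representations, and a free Breuil--Kisin module is determined by its $G_{K_\infty}$-representation. Every free Breuil--Kisin module of height at most $1$ is some $\fM(T)$. Those of height at most $1$ which are killed by $p$ and $u$-torsion free are quotients of free ones, and they correspond functorially to finite flat group schemes. We also use that $\Rh$ is reduced and $\bZ_p$-flat \cite{Kis08}. So an element of $\Rh$ which vanishes on all crystalline lifts is zero.

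\begin{lem}\label{subquotient}
A model of height at most $h$ induces such a model on every subrepresentation and every quotient. The existence of such a model depends only on the underlying $\bZ_p[G_K]$-module. In particular, every finite quotient of a crystalline lattice with weights in $[0,h]$ has one.
\end{lem}
\begin{proof}
The Frobenius of $\fS$ and the two maps $\fS\to\fS^{(1)}$ are flat, so we may take intersections and images. If $\fM$ is a model over $\fS$, then $A\fM$ is a model over $\fS_A$ with the same bound on the height.
\end{proof}

Let $\zeta\in\cO_C^\flat$ be a compatible system of primitive $p$-power roots of unity, and put $\nu=u\,\varphi^{-1}([\zeta]-1)\in\Ainf$. Normalise the valuation on $C^\flat$ by $v(u)=1$, so that $v(\nu)=1+e/(p-1)$. Fix an element $g$ of wild inertia with $g(u)=[\zeta]u$.

\begin{lem}\label{galois}
\begin{enumerate}
\item If $\fM$ is a stable lattice and $\gamma\in G_K$, then $(\gamma-1)\fM\subset\nu\,\fM\otimes_\fS\Ainf$.
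\item Suppose that $eh<e+p-1$. A representation with a free model of height at most $h$ is determined by the underlying Breuil--Kisin module of this model.
\end{enumerate}
\end{lem}
\begin{proof}
The $\delta$-ring $\fS^{(1)}$ is topologically generated over $W(k)$ by the two images $u_0,u_1$ of $u$ and by $(u_1-u_0)/E$. The ideal $\nu\Ainf$ is closed and $\delta$-stable, since it is $\varphi$-stable with $p$-torsion free quotient. As $\gamma(u)-u\in E\nu\Ainf$, the maps $\fS^{(1)}\to\Ainf$ attached to $\gamma$ and to $1$ agree modulo $\nu$. This gives (1).

For (2), let $C$ be the matrix of $\varphi$, and let $\Delta$ be the difference of the matrices of $\gamma$ for two descent data. Then $\nu\mid\Delta$ and $\Delta\gamma(C)=C\varphi(\Delta)$. If $\Delta\neq0$, its leading term with respect to a composition series of $A$ has a valuation $t\geq v(\nu)$ with $t\geq pt-eh$. This forces $eh\geq e+p-1$.
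\end{proof}

For a finitely generated $\varphi$-module $\fM$ over $\fS$, put $\fM^{\ur}=(\fM\otimes_\fS W(\bar k)[[u]])^{\varphi=1}$. This is an unramified representation. It is nonzero exactly when $\varphi$ is not nilpotent on $\fM/(p,u)$. The functor $\fM\mapsto\fM^{\ur}$ is exact, because $\varphi-1$ is surjective on $\fM\otimes_\fS W(\bar k)[[u]]$. We call $\fM$ \'etale if $\varphi^*\fM=\fM$. An \'etale lattice killed by $p$ contains every other $\varphi$-stable lattice.

\begin{lem}\label{unitroot}
Let $T$ be a crystalline lattice with weights $\geq0$. Then $\fM(T)^{\ur}=T^{I_K}$. If $\Psi\subset T$ is a saturated unramified subrepresentation, then $0\to\fM(\Psi)\to\fM(T)\to\fM(T/\Psi)\to0$ is exact.
\end{lem}
\begin{proof}
The inclusion $\fM(T)^{\ur}\subset T$ is $G_{K_\infty}$-equivariant, hence $G_K$-equivariant. Conversely, $\fM(T^{I_K})$ is \'etale. For the second claim, $\fM(\Psi)/p\to\fM(T)/p$ is injective, and its cokernel is $u$-torsion free because its source is \'etale. So $\fM(T)/\fM(\Psi)$ is free, and therefore equals $\fM(T/\Psi)$.
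\end{proof}

By twisting and induction, $\fM(-)$ is exact on any flag whose graded pieces are unramified twists of powers of $\chi$, with weights increasing from the bottom to the top.

\begin{lem}\label{liftext}
Let $T_1,T_2$ be crystalline lattices such that every weight of $T_1$ exceeds every weight of $T_2$ and $\Hom_{G_K}(\bar T_2,\bar T_1(1))=0$. Then every extension of $\bar T_1$ by $\bar T_2$ lifts to a crystalline extension of $T_1$ by $T_2$.
\end{lem}
\begin{proof}
Tate duality gives $H^2(G_K,\Hom(T_1,T_2))=0$, so the class lifts. The dimension formula of \cite{BK90} then gives $H^1_f=H^1$.
\end{proof}

In the rest of this section the coefficients are $\bF$, and we assume that $k$ embeds in $\bF$. Modules over $\fS_\bF$ split into components, indexed by $\tau\in\bZ/[k:\bF_p]\bZ$ so that $\varphi$ maps the component $\tau-1$ to the component $\tau$. The \emph{degree} of a lattice at $\tau$ is the valuation of $\det\varphi$ there. For $\fM(T)/\varpi$, it is the sum of the weights of $T$ at the embeddings $\sigma$ above $\tau$. If $\fN$ has rank one, then all lattices in $\fN[1/u]$ have the form $u^b\fN$ with $b=(b_\tau)$, and
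\begin{equation}\label{degree}
\deg_\tau(u^b\fN)=\deg_\tau\fN+pb_{\tau-1}-b_\tau .
\end{equation}
In particular, let $b\geq0$. If the degree grows by at most $p-1$ at every $\tau$, then $b=0$ or $b=(1,\dots,1)$.

Next we recall the Sen operator from \cite{GMW23}. The ring $\fS^{(1)}/E$ is a completed divided power algebra over $\cO_K$ in one variable. The linear coefficient of a descent datum modulo $E$ is an endomorphism $\Theta$, which is functorial and satisfies the Leibniz rule. On $\fM(T)/E$ all other coefficients are polynomials in $\Theta$. Moreover, with a suitable sign, $\Theta/E'(\pi)$ is semisimple after inverting $p$, with the weights of $T$ as eigenvalues. For a stable lattice $\fN$ we let $\Theta$ act on $\fN/u$. We obtain the following properties.
\begin{enumerate}
\item[(S1)] The image in $\fN/u$ of a stable sublattice is $\Theta$-stable. If $\fN$ is a subquotient of some $\fM(T)$, then the preimage of any $\Theta$-stable submodule is a stable lattice.
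\item[(S2)] The lattice $u\fN$ is stable, and its operator is $\Theta-E'(\pi)$.
\item[(S3)] Let $\sigma$ lie above $\tau$. On the component $\tau$ of $\fM(T)/(\varpi,u)$ we have $\prod_w(\Theta-wE'(\pi))=0$, where $w$ runs over the \emph{distinct} weights of $T$ at $\sigma$.
\end{enumerate}
Here $E'(\pi)$ reduces to $1$ if $e=1$, and to $0$ otherwise. By an eigenvector we mean a nonzero one lying in a single component.

\begin{lem}\label{maximal}
Let $\fN=\fM(T)/\varpi$ be a model. Suppose that $\varphi(x)\neq0$ in $\fN/u$ for every eigenvector $x$ of $\Theta$. Then every model $\fM$ of $\bar T$ is contained in $\fN$.
\end{lem}
\begin{proof}
Let $t$ be maximal with $\fM\subset u^t\fN$. By (S1) and (S2), $\fM$ contains an element $u^ty$, where $y\in\fN$ reduces to an eigenvector. Then $u^{pt}\varphi(y)\in u^t\fN$ and $\varphi(y)\notin u\fN$. So $t\geq0$.
\end{proof}

\begin{lem}\label{KS}
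Let $\fN$ be a model which is a subquotient of some $\fM(T)$, with basis $e_0,e_1$. Write $g(e_1)=\eta e_0+\eta'e_1$. If $v(\eta_\tau)=v(\nu)$, then the component $\tau$ of $e_1$ is not an eigenvector of $\Theta$. This holds for all $\tau$ if
\begin{equation}\label{basic}
\varphi(e_0)=\alpha e_0,\qquad\varphi(e_1)=ue_0+\beta Ee_1
\end{equation}
with $\alpha,\beta\in(k\otimes\bF)^\times$.
\end{lem}
\begin{proof}
Otherwise, by (S1), replacing $e_0$ by $ue_0$ in the component $\tau$ gives a stable lattice. Then $v(\eta_\tau)>v(\nu)$ by Lemma \ref{galois}. In the case (\ref{basic}) we have $g(e_0)=e_0$. The coefficient of $e_0$ in $g\varphi(e_1)=\varphi g(e_1)$ gives
\[
(\zeta-1)u+\beta\zeta^eu^e\eta\equiv0\pmod{\nu^p}.
\]
The first term has valuation $v(\nu)+e<pv(\nu)$, so $v(\eta_\tau)=v(\nu)$.
\end{proof}

\section{Finite projective models of height one}\label{heightone}

In this section we prove Theorem \ref{main}(3). Choose $\cO\supset W(k)$ over which $E=\prod_{\sigma=1}^e(u-a_\sigma)$, and put $\Lambda=\cO[u]/E$. Let $Q$ be the projective $\cO$-scheme of $\Lambda$-linear quotients of $\Lambda^n$ which are locally free of rank $m$ over the base. We impose no determinant condition.

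\begin{prop}\label{flat}
The scheme $Q$ is flat over $\cO$.
\end{prop}

Before the proof we fix some notation and prove two lemmas. Let $\cL$ be the determinant of the universal quotient. It is generated by the module of Pl\"ucker coordinates $P=\bigwedge^m_\cO(\Lambda^n)$. Symmetric polynomials in $m$ variables act on $P$, by letting the $i$-th variable act as $u$ on the $i$-th factor. They also give functions on $Q$, through the characteristic polynomial of $u$. The map $P\to H^0(Q,\cL)$ is linear for these actions.

Let $r=(r_\sigma)$ run over the $e$-tuples of nonnegative integers with sum $m$. For a symmetric polynomial $b$, write $b(r)$ for its value at the point with $r_\sigma$ coordinates equal to $a_\sigma$. There is an eigenspace decomposition $P[1/p]=\bigoplus_rP_r$, and we let $J_r$ be the kernel of $P\to P_r$. The generic fiber of $Q$ is the disjoint union over $r$ of the products of Grassmannians $\prod_\sigma\mathrm{Gr}(r_\sigma,n)$. Let $Q_r$ be the scheme theoretic closure of this product, which may be empty.

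\begin{lem}\label{linear}
The scheme $Q_r$ is the zero scheme of $J_r$ in $Q$.
\end{lem}
\begin{proof}
We use two known results. First, the special fiber $X_r$ of $Q_r$ is reduced and, if nonempty, is a Schubert variety in the affine Grassmannian of $\GL_n$ \cite[Theorem B]{PR03}. Second, let $X'\subset X$ be such Schubert varieties, over any field. Then $H^1(X,\cL)=0$, the map $H^0(X,\cL)\to H^0(X',\cL)$ is onto, and its kernel cuts out $X'$ in $X$ as a scheme; see \cite{Mat88,Lit98}, and \cite{Fal03} for the loop group setting. The last assertion is a consequence of standard monomial theory: a monomial which is standard on $X$ but not on $X'$ has a factor vanishing on $X'$.

Let $\cQ$ be the scheme of all quotients of $\cO[u]^n$ of rank $m$. It is the quotient by $\GL_m$ of the scheme of pairs $(x,y)\in M_m\times M_{m\times n}$ such that the columns of $y$ generate under $x$. The characteristic polynomial $\cQ\to\bA^m$ is projective and flat. Its fiber $X$ over the origin of the special fiber is reduced and irreducible, as the nilpotent cone is. So $X$ is a Schubert variety.

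We claim that the Pl\"ucker coordinates span $H^0(X,\cL)$. This is clear if $n=1$, so let $n\geq2$. As $H^1(X,\cL)=0$, every section extends to $\cQ$. The non-generating pairs have codimension $n$, so a section on $\cQ$ is a polynomial in $(x,y)$ which transforms by the determinant. It is determined by its restriction to diagonal $x$, which is an alternating tensor in $(\cO[u]^n)^{\otimes m}$. Every alternating tensor is the restriction of a combination of Pl\"ucker coordinates. This proves the claim.

Let $Q'\supset Q_r$ be the zero scheme of $J_r$. Since $(b-b(r))P\subset J_r$ for all $b$, the special fiber of $Q'$ lies in $X$. By the claim, $P/\varpi\to H^0(X_r,\cL)$ is onto. By semicontinuity its target has dimension at least $\dim P_r$, so its kernel is $J_r/\varpi$. Hence the special fiber of $Q'$ is $X_r$. As $Q_r$ is flat, $Q'=Q_r$.
\end{proof}

\begin{lem}\label{filtration}
The tuples $r$ can be numbered $r^1,\dots,r^N$ so that there are symmetric polynomials $b_1=1,b_2,\dots,b_N$ over $\cO$ with the following properties.
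\begin{enumerate}
\item $b_j(r^i)=0$ for $i<j$, and $b_j(r^j)\neq0$.
\item $P/(b_j,\dots,b_N)P$ is $\cO$-flat for every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with a remark on integral cohomology. Let $q:Y'\to Y$ be a map of projective complex varieties. Let $Y_1\subset\dots\subset Y_N=Y$ be closed subsets such that each $C_j=Y_j\setminus Y_{j-1}$ is an affine space, over which $q$ is trivial with fiber $F_j$. Choose $b_j\in H^*(Y)$ whose restriction to $Y_j$ comes from the generator of $H^*_c(C_j)$. Suppose that each $H^*(F_j)$ is free, even, and a quotient of a given subring $B\subset H^*(Y')$. Then $H^*_c(q^{-1}C_j)\cong H^*(F_j)$ up to an even shift, and the long exact sequences split into short ones. So $H^*(q^{-1}Y_{j-1})$ is free and even, and it is the quotient of $H^*(Y')$ by $\sum_{i\geq j}b_iB$. The same holds in equivariant cohomology for a torus.

Now let $Y$ be the variety of $\bC[[t]]$-submodules of colength $m$ in $L_0=\bC[[t]]^e$. For a tuple $\alpha=(\alpha_1,\dots,\alpha_l)$ with sum $m$, let $Y_\alpha$ be the variety of chains $L_0\supset\dots\supset L_l$ with $tL_{i-1}\subset L_i$ and $\dim L_{i-1}/L_i=\alpha_i$. Let $q:Y_\alpha\to Y$ remember $L_l$. As $Y_\alpha$ is a tower of Grassmann bundles, its cohomology is generated by the Chern classes of the $L_{i-1}/L_i$.

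The fibers of $q$ have free and even cohomology, generated by the same classes. This is Spaltenstein's argument \cite{Spa76}. The fiber over $L$ maps by $L_{l-1}/L$ to a Grassmannian of the kernel of $t$ on $L_0/L$. The centraliser of $t$ acts on this kernel through a parabolic subgroup. So the map is trivial over Schubert cells, with fibers of the same kind, and we conclude by the remark and induction on $l$.

The variety $Y$ is paved by Iwahori orbits. Each contains one fixed point $t^rL_0$ of the torus $(\bC^\times)^e$. Number them compatibly with the closure order, and apply the remark equivariantly to $q$. Then specialise the equivariant parameters to the $a_\sigma\in\cO$, and write $H(-)$ for the resulting cohomology. The value of $b_j$ at $t^{r^j}L_0$ is a product of differences $a_\sigma-a_{\sigma'}$ with $\sigma\neq\sigma'$. This gives (1). Also $H(Y_\alpha)/(b_j,\dots,b_N)$ is $\cO$-free.

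The fixed points of $Y_\alpha$ are the tuples of subsets $I_i\subset\{1,\dots,e\}$ of size $\alpha_i$. Restriction identifies $H(Y_\alpha)$ with the ring of functions on this set generated by the symmetric polynomials in each $(a_\sigma)_{\sigma\in I_i}$. In particular $H(Y_{(1,\dots,1)})=\Lambda^{\otimes m}$. The pullback of $b_j$ to this ring is symmetric, so $b_j$ is given by a symmetric polynomial. Finally, $\bigwedge^c\Lambda$ is generated by $1\wedge u\wedge\dots\wedge u^{c-1}$ over the symmetric polynomials in $c$ variables. Hence $H(Y_\alpha)\cong\bigotimes_i\bigwedge^{\alpha_i}\Lambda$, compatibly with the $b_j$. As $P$ is the direct sum of these modules over the tuples of length $n$, we get (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Put $\cI_j=(b_j,\dots,b_N)\cO_Q$, so that $\cI_1=\cO_Q$ and $\cI_{N+1}=0$. We have $b_jJ_{r^j}\subset(b_{j+1},\dots,b_N)P$. Indeed, this holds after inverting $p$ by Lemma \ref{filtration}(1), and then integrally by (2). By Lemma \ref{linear}, multiplication by $b_j$ gives a surjection $\cO_{Q_{r^j}}\to\cI_j/\cI_{j+1}$. It is an isomorphism on the generic fiber and its source is flat. So it is an isomorphism, and $\cO_Q$ is flat.
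\end{proof}

\begin{thm}\label{exact}
The kernel of $R^\Box_{\bar\rho}\to R^{\cris,1,\Box}_{\bar\rho}$ is the intersection of the kernels of the maps $R^\Box_{\bar\rho}\to A$, where $A$ is a finite Artinian local $W$-algebra and the induced deformation $\rho_A$ has a finite projective model of height at most $1$.
\end{thm}
\begin{proof}
If $T$ is a crystalline lift with weights in $[0,1]$, then $\fM(T)/\varpi^i$ is a free model of $T/\varpi^i$. So the intersection is contained in the kernel.

Conversely, let $\fM$ be a finite projective model of $\rho_A$ of height at most $1$. It has constant rank over a semilocal ring, so $\fM\cong\fS_A^n$. The map $\varphi^*\fM\to\fM$ stays injective over the residue field of $A$. Its cokernel is therefore an $A$-flat quotient of $(\cO_K\otimes A)^n$. The $\bZ_p$-scheme of such quotients is flat, because after extension of scalars it is a disjoint union of products of schemes $Q$.

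So this $A$-point lifts along a surjection $R\to A$, where $R$ is a $\bZ_p$-flat complete Noetherian local $W$-algebra. The ideals of $R$ with finite flat quotient have intersection zero. By compactness, one of them lies in the kernel of $R\to A$. Thus the point lifts to a finite flat local $W$-algebra $B$ surjecting onto $A$.

The kernel of the lifted quotient of $\fS_B^n$ is $B$-flat and reduces to $\varphi^*\fM$, so it is free. Lifting a basis, we obtain a free Breuil--Kisin module over $\fS_B$ of height at most $1$ which lifts $\fM$. It comes from a crystalline representation on a free $B$-module, with weights in $[0,1]$. By Lemma \ref{galois}(2), this representation lifts $\rho_A$. Hence $R^\Box_{\bar\rho}\to A$ factors through Kisin's ring.
\end{proof}

\section{Vanishing of the torsion}

\begin{lem}\label{free}
If $eh<p-1$, a model of $\rho_A$ of height at most $h$ is unique and is free over $\fS_A$.
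\end{lem}
\begin{proof}
First let $A=\bF$. Let $\fM,\fM'$ be two such models, and let $t$ be minimal with $\fM'\subset u^{-t}\fM$. Then $\varphi^*\fM'\subset u^{-t-eh}\varphi^*\fM$, so $pt\leq t+eh$ and $t\leq0$. By symmetry $\fM=\fM'$.

In general, a composition series of $A$ induces a filtration on a model $\fM$. By Lemma \ref{subquotient}, each graded piece is the unique model of $\bar\rho$. So a lift to $\fM$ of a basis of this model is a basis of $\fM$. Uniqueness follows by applying this to the sum of two models.
\end{proof}

\begin{lem}\label{FL}
Let $e=1$ and $h\leq p-2$. Every $\bF_p$-representation with a model of height at most $h$ comes from a Fontaine--Laffaille module with weights in $[0,h]$.
\end{lem}
\begin{proof}
Let $\fM$ be the model, of rank $n$. Let $D$ be the image under $\varphi$ of the $k$-span of a basis. Then $D[[u]]\subset\fM\subset u^{-h}D[[u]]$, and $(g-1)D\subset\nu^pD\otimes_k\cO_C^\flat$.

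Following \cite{GLS14}, we show that if $x=\sum_{i=1}^ju^{-i}d_i$ lies in $\fM$, with $d_i\in D$ and $j\leq h$, then so does each term. By induction on $j$, applied to $ux$, we have $u^{1-i}d_i\in\fM$. Note that $v(\zeta-1)=v(\nu)>1$ and $v(\nu^p)-v(\nu)=p>h$. Hence Lemma \ref{galois}(1), applied to $(g-1)x/(\zeta-1)$, gives $\sum iu^{-i}d_i\in\fM$. We may repeat this, and $1,\dots,j$ are distinct modulo $p$. So each term lies in $\fM$.

Thus $D$ has a filtration such that, for an adapted basis $d_i$ with weights $\lambda_i\in[0,h]$, the $u^{-\lambda_i}d_i$ form a basis of $\fM$. The matrix of $\varphi$ in this basis is $u^\lambda B$ with $B\in\GL_n(k[[u^p]])$. It equals $cu^\lambda B(0)$ with $c\equiv1$ modulo $u^t$, where $t=p-h\geq2$. Changing the basis by $c$ replaces $t$ by $pt-h>t$. So in the limit the matrix becomes $u^\lambda B(0)$.

The pair $(\lambda,B(0))$ defines a Fontaine--Laffaille module. A change of the adapted basis by a matrix $c$ replaces $B(0)$ by $c^{-1}B(0)\varphi(\mathrm{gr}\,c)$, which is the rule for isomorphisms of such modules. So the Fontaine--Laffaille module determines the Breuil--Kisin module $\fM$, and hence the representation by Lemma \ref{galois}(2). Therefore, in each dimension, there are at most as many representations with a model as there are Fontaine--Laffaille modules killed by $p$, up to isomorphism. The latter number is finite. By \cite{FL82}, these modules give pairwise non-isomorphic representations, all of which are reductions of crystalline lattices with weights in $[0,h]$. By Lemma \ref{subquotient}, they account for all representations with a model.
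\end{proof}

\begin{thm}\label{vanishing}
Suppose that $eh<p-1$, and that $e=1$ or $h=1$. Then $\Sh=\Rh$, and the universal deformation has a finite free prismatic model.
\end{thm}
\begin{proof}
If $h=1$, then Lemma \ref{free} and Theorem \ref{exact} show that every Artinian quotient of $\Sh$ is a quotient of $\Rh$.

If $e=1$, then $\Rh$ pro-represents the Fontaine--Laffaille deformations and is a power series ring over $W$ when it is nonzero \cite{FL82,Ram93,CHT08}. Apply Lemma \ref{FL} to $\bar\rho$ and to its deformations over $\bF[\epsilon]$. It shows that the surjection $\Sh\to\Rh$ is bijective on tangent spaces modulo $p$. So it is an isomorphism.

By Lemma \ref{free}, the models over the Artinian quotients of $\Sh$ are free and compatible with base change. Their limit is the required model.
\end{proof}

\section{Torsion over unramified fields}

In this section $K$ is unramified. We aim to prove the following.

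\begin{thm}\label{unramified}
Let $h\geq p-1$ and $(K,h)\neq(\bQ_p,p-1)$. Then some $\bar\rho$ has a deformation over $\bF[\epsilon]$ which is a quotient of a crystalline lattice with weights in $[0,h]$, but is not a point of $\Rh$. In particular $\Sh[p^\infty]\neq0$.
\end{thm}

The second assertion follows from the first by Lemma \ref{subquotient} and Theorem \ref{min}. The first does not depend on $\pi$, so we take $\pi\in\bQ_p$. All our representations will be restrictions of representations of $G_{\bQ_p}$.

\begin{lem}\label{kummer}
For each $s\geq0$ there is a crystalline $\bZ_p$-lattice $T_s$ for $G_{\bQ_p}$ with the following properties.
\begin{enumerate}
\item It has a flag whose graded pieces, from the bottom, are unramified twists of $1,\chi^{-p},\dots,\chi^{-sp}$. The first one is trivial.
\item $\bar T_s$ is uniserial under inertia, with constituents $1,\omega^{-1},\dots,\omega^{-s}$.
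\item On $\fM(T_s)/(p,u)$, the operator $\Theta$ is a single nilpotent Jordan block.
\end{enumerate}
\end{lem}
\begin{proof}
The compatible systems of $p$-power roots of $\pi$ form a torsor under $\bZ_p(1)$. The Galois group acts by affine substitutions of a coordinate $x\in\bZ_p$ on it. Let $U_s$ be the space of $\bF_p$-valued functions spanned by $\binom x0,\dots,\binom xs$. Translation by $1$ acts as a single Jordan block, so $U_s$ satisfies (2). Up to twist, each $U_i/U_{i-2}$ is a nonsplit extension of $\omega^{-1}$ by $1$ which splits over the Kummer tower. Its class is thus a nonzero multiple of the Kummer class of $\pi$.

Suppose that $T_{s-1}$ lifts $U_{s-1}$, and put $V=T_{s-1}(sp)$. Let $c\in H^1(\bar V)$ be the class of $U_s$. By Tate duality, $H^2(\bar V)\to H^2(\omega)$ is an isomorphism of lines. The cup product of $c$ with the unramified class in $H^1(\bF_p)$ is nonzero, since $\pi$ is a uniformiser. Suppose that $c$ lifts to $V\otimes\mu$ modulo $p^i$, where $\mu\equiv1$ is unramified. Changing $\mu$ by a multiple of $p^i$ changes the next obstruction by an arbitrary multiple of this cup product. So $c$ lifts to $H^1(V\otimes\mu)$ for some $\mu$; compare \cite[Lemma 5.5.4]{EG23}. The resulting extension $T_s$ is crystalline, as its weights differ by at least $2$.

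For (3), it suffices to treat two consecutive graded pieces. After a twist, their model has graded pieces of degrees $0$ and $p$. The \'etale $\varphi$-module splits, with a basis $e_0,e_1$ such that $\varphi(e_0)=e_0$ and $\varphi(e_1)=\beta u^pe_1$ for a unit $\beta$. The model has a basis $e_0,e_1+ye_0$ with $\varphi(y)-\beta u^py$ integral, so $y$ is integral. Now $e_1$ is a vector of the representation multiplied by an element of $C^\flat$ of valuation $p/(p-1)=v(\nu)$. The Kummer cocycle is nonzero on $g$. So Lemma \ref{KS} gives $\Theta e_1\neq0$.
\end{proof}

Let $L$ be the $W$-lattice for $G_{\bQ_p}$ whose Breuil--Kisin module is given by (\ref{basic}), with $\alpha=1$ and $\beta\in W^\times$. Then $\bar L$ is an extension of an unramified twist $\chi_1$ of $\omega^{-1}$ by $1$. It is nonsplit over $K$, because $u+\varphi(y)=\beta uy$ has no solution in $\fS_\bF[1/u]$. We take $\bF$ large, and choose $\beta$ so that $\chi_1|_{G_K}$ is not a power of $\omega$.

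Define $s\geq0$ by $(s+1)p-1\leq h\leq(s+2)p-2$, and extend the scalars of $T_s$ to $W$. We define a lattice $T$ as follows.
\begin{enumerate}
\item[(A)] If $h\geq(s+1)p$, put $T=T_s\otimes L$.
\item[(B)] If $h=(s+1)p-1$ and $K\neq\bQ_p$, put $T=T_s$.
\item[(C)] If $h=(s+1)p-1$ and $K=\bQ_p$, so that $s\geq1$, let $T$ be the pushout of $T_s$ and $L$ along their trivial subrepresentations.
\end{enumerate}
Both $T$ and $T(1-p)$ have weights in $[0,h]$. Put $\bar\rho=\bar T$, $\fN=\fM(T)/p$ and $\fU=\fM(T_s)/p\subset\fN$. The quotient $\bar\rho/\bar T_s$ is $\bar T_s\otimes\chi_1$, $0$ or $\chi_1$ respectively. So $\ell=\bar\rho^{I_K}$ is a trivial line, and the socle of $\bar\rho/\ell$ is contained in $\omega^{-1}\oplus\chi_1$.

\begin{prop}\label{reducible}
Every crystalline lift $T'$ of $\bar\rho|_{G_K}$ with weights in $[0,h]$ has a stable line lifting $\ell$, on which inertia acts by $1$ or by $\chi^{1-p}$.
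\end{prop}
\begin{proof}
Put $\fM=\fM(T')/\varpi$, and extend $\bF$ accordingly. On each component of $\fN/u$, the operator $\Theta$ has one Jordan block with eigenvalue $0$. Except in case (B), it has one further block, with eigenvalue $1$. By Lemma \ref{KS}, the eigenvectors are the multiples of $e_0$ and of a vector $e_1+ce_0$ with $c\neq0$. Each is mapped by $\varphi$ to a nonzero multiple of $e_0$. Hence $\fM\subset\fN$ by Lemma \ref{maximal}. If $\fM\not\subset u\fN$, then its image in $\fN/u$ contains an eigenvector, so $\varphi$ is not nilpotent on $\fM/u$. In this case $T'^{I_K}$ is the required line, by Lemma \ref{unitroot}.

Now suppose that $\fM\subset u\fN$. Let $\fM'\subset u\fU$ and $\fM''\subset u(\fN/\fU)$ be the induced models of $\bar T_s$ and $\bar\rho/\bar T_s$. The top graded piece of $u\fU$ has degree $(s+1)p-1\geq h-(p-1)$. By (\ref{degree}), $\fM'$ surjects onto it, unless the top piece of $\fM'$ has degree $h$ at every $\tau$ and we are in case (A). In that event, Lemma \ref{unitroot} for $T'^\vee(-h)$ gives a nonzero map $\bar\rho\to\omega^{-s}$, that is, a nonzero map $\bar L\to\bar T_s^\vee\otimes\omega^{-s}$. This is impossible, since $\bar L$ is nonsplit and $\chi_1$ is not a power of $\omega$. So $\fM'$ does surject onto the top piece. As $\Theta$ is a single Jordan block, (S1) gives $\fM'=u\fU$.

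Thus $\Theta$ has a Jordan block of size $s+1$ and eigenvalue $-1$ on each component of $\fM/u$. By (S3), the weights of $T'$ at each embedding include all $s+1$ integers in $[0,h]$ which are congruent to $-1$ modulo $p$. Their sum is the degree of $\fM'$. So the remaining weights add up to the degree of $\fM''$.

In case (B) no weight remains. In case (C) one remains, and it is at least $p$ by (\ref{degree}). In case (A) the top piece of $u(\fN/\fU)$ has degree $(s+1)p>h-(p-1)$, so $\fM''=u(\fN/\fU)$ as above. This gives a Jordan block of size $s+1$ and eigenvalue $0$. The remaining weights are then $s+1$ distinct members of $\{0,p,\dots,(s+1)p\}$ with sum $p+\dots+(s+1)p$, so none of them is $0$.

In every case, all weights of $T'$ are at least $p-1$. The model of $\bar\rho$ given by $T'(p-1)$ is $u^{-1}\fM$, which contains $e_0$. We conclude by Lemma \ref{unitroot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unramified}]
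As $\Hom_{G_K}(\ell,\bar\rho/\ell)=0$, a stable line lifting $\ell$ is unique, and its existence is a closed condition on deformations. By Proposition \ref{reducible}, every point of $\Rh$ has such a line, and $I_K\cap\ker\chi$ acts trivially on it.

In case (B), the group $\Hom(G_K,\bF_p)$ has dimension $d+1\geq3$. So it contains a class $\kappa$ which is nontrivial on $I_K\cap\ker\chi$. Then $\bar\rho\otimes(1+\epsilon\kappa)$ is not a point of $\Rh$. By Lemma \ref{liftext}, $\kappa$ lifts to a crystalline extension of $\bZ_p(1-p)$ by $\bZ_p$. Its tensor product with $T$ has weights in $[0,h]$ and reduces to this deformation.

In cases (A) and (C), we first work over $\bQ_p$. Neither of the groups $\Hom(\omega^{-1},\bar\rho)$ and $\Hom(\chi_1\omega^{-1},\bar\rho/\ell)$ has a nonzero element. So, by Tate duality, both maps
\[
\Ext^1(\bar\rho,\bar L)\to\Ext^1(\bar\rho,\chi_1)\to\Ext^1(\ell,\chi_1)
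\]
are onto. Choose a class with nonzero image in the last group. By Lemma \ref{liftext}, it lifts to a crystalline extension $T''$ of $T(1-p)$ by $L$. Its pushout along $\bar L\subset\bar\rho$ is a deformation over $\bF[\epsilon]$ which is a quotient of $T''\oplus T$.

The class of this deformation has nonzero image in $\Ext^1(\ell,\bar\rho/\bar T_s)$, since $\bar\rho/\bar T_s$ has no trivial constituent. This remains true over $K$, since $\bar\rho/\bar T_s$ has no inertia invariants. So $\ell$ does not lift to a $G_K$-stable line, and the deformation is not a point of $\Rh$.
\end{proof}

\section{Torsion over ramified fields}

In this section $e\geq2$. Put $h_0=\lceil(p-1)/e\rceil$, and note that $h_0\leq p-2$.

\begin{thm}\label{ramified}
For every $h\geq h_0$ there is a representation $\bar\rho$ with $\Sh[p^\infty]\neq0$.
\end{thm}

This time the torsion is detected by the determinant, so we begin with characters. Let $w=(w_\sigma)$ be a tuple of nonnegative integers indexed by the embeddings of $K$. Let $\chi_w$ be the crystalline character whose Breuil--Kisin module has Frobenius $a_{w,\tau}=\prod_{\sigma\mid\tau}(u-\sigma(\pi))^{w_\sigma}$ in the component $\tau$. Every crystalline character of weight $w$ is an unramified twist of $\chi_w$. Put
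\[
\Sigma_\infty=\Big\{w:\sum_{\sigma\mid\tau}w_\sigma=p-1\text{ for all }\tau\Big\},\qquad\Sigma=\{w\in\Sigma_\infty:w_\sigma\leq h_0\text{ for all }\sigma\}.
\]
Then $\emptyset\neq\Sigma\subsetneq\Sigma_\infty$. We say that a representation over an $\bF$-algebra is \emph{$h$-covered} if it is a quotient of a crystalline $W$-lattice $T$ with weights $\geq0$, in such a way that the image of $\fM(T)$ has height at most $h$. By Lemma \ref{subquotient}, an $h$-covered deformation is a point of $\Sh$.

\begin{lem}\label{character}
There are a finite local $\bF$-algebra $A$, an $h_0$-covered deformation $\chi_A$ of the trivial character, and an element $\gamma$ of the group ring $W[I_{K_\infty}]$, such that $\chi_A(\gamma)\neq0$ and $\chi_w(\gamma)=0$ for all $w\in\Sigma\cup\{0\}$.
\end{lem}
\begin{proof}
Let $H$ be the power series ring over $W$ carrying the universal tuple $a=(a_\tau)$ of monic polynomials lifting $u^{p-1}$. The \'etale $\varphi$-module of rank one with Frobenius $a$ gives a character $G_{K_\infty}\to H^\times$. It specialises to $\chi_w$ at $a=a_w$, and to the trivial character at $a=u^{p-1}$.

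A nonzero tangent vector of $H/p$ gives the Frobenius $u^{p-1}(1+\epsilon y)$, where $y$ has a pole of order between $1$ and $p-1$. Such a $y$ is not of the form $\varphi(x)-x$ modulo $\fS_\bF$, so the resulting character is ramified. Hence $W[I_{K_\infty}]$ has dense image in $H$.

Let $Z$ and $Z_\infty$ be the quotients of $H$ given by the scheme theoretic closures of the points $a_w$, for $w\in\Sigma$ and $w\in\Sigma_\infty$ respectively. They are finite flat over $W$, of different ranks. So we can choose surjections $Z_\infty/p\to A\to Z/p$ such that the second has a kernel $I$ of length one. Consider the lattice
\begin{equation}\label{seed}
\fM_A=(\fS_A+u^{-1}I\fS_A)\,z,\qquad\varphi(z)=az.
\end{equation}
Its submodule $u^{-1}I\fS_Az$ is \'etale. The quotient has height at most $h_0$, since $a$ divides $E^{h_0}$ over $Z$. So $\fM_A$ has height at most $h_0$.

If $h_0=1$, the classification in height one turns $\fM_A$ into a $1$-covered character $\chi_A$ of $G_K$. If $h_0>1$, then $e<p-1$, so $K$ contains no primitive $p$-th root of unity and $G_{K_\infty}$ surjects onto $G_K^{\mathrm{ab}}$. The $\chi_w$ then define a crystalline action of $G_K$ on $Z_\infty$, with Breuil--Kisin module $(\fS_{Z_\infty},a)$. Let $\chi_A$ be the induced character with values in $A$. It is $h_0$-covered by $Z_\infty\oplus W$, where the trivial representation $W$ maps onto $I$. Indeed, the image of the Breuil--Kisin module is $\fM_A$.

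Let $Z^+$ be the image of $H$ in $Z\times W$, where the second map is evaluation at $a=u^{p-1}$. Let $\theta\in H$ be the trace of $E$ on $H[u]/a_\tau$, for one $\tau$. It vanishes in $Z_\infty$. Its value at $u^{p-1}$ is $(p-1)E(0)$, which generates $pW$. Since $Z^+$ is local, $\theta$ generates the kernel of $Z^+\to Z$. If $H\to A$ factored through $Z^+$, it would therefore factor through $Z$, which is false. By density, some $\gamma\in W[I_{K_\infty}]$ vanishes in $Z^+$ but not in $A$.
\end{proof}

Next we introduce the rigid representations that we will use.

\begin{dfn}
A \emph{chain of length $h$} is the reduction $U$ of a crystalline $W$-lattice $T$ with the following properties. It has a flag whose graded pieces, from the bottom, are unramified twists of $1,\chi^{-1},\dots,\chi^{-h}$. Moreover $\Theta^h\neq0$ on every component of $\fU/u$, where $\fU=\fM(T)/p$.
\end{dfn}

\begin{lem}\label{chain}
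\begin{enumerate}
\item If $U$ is a chain of length $h$, then $\fU$ is its only model of height at most $h$.
\item Let $U$ be a chain of length $h-1$, and let $\psi$ be an unramified character which is not a constituent of $U$. Then some extension of $U(-1)$ by $\psi$ is a chain of length $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $e\geq2$, the operator $\Theta$ is nilpotent, and so it is a single Jordan block on each component. Its eigenvectors lie in the \'etale bottom piece. By Lemma \ref{maximal}, every model lies in $\fU$. A model of height at most $h$ surjects onto the top piece by (\ref{degree}), so it equals $\fU$ by (S1).

For (2), let $\psi'$ be the bottom piece of $U$. By Lemma \ref{KS}, a module (\ref{basic}) gives an extension of $\psi'(-1)$ by $\psi$ which is a chain of length $1$. By Tate duality, its class extends to $\Ext^1(U(-1),\psi)$. Lift the extended class by Lemma \ref{liftext}. By (1), the bottom two pieces of the resulting model form the module (\ref{basic}). So all superdiagonal entries of $\Theta$ are nonzero.
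\end{proof}

In particular, chains of every length exist if $\bF$ is large. Below we allow finite extensions of $\bF$, and we extend the scalars of $A$ and $\chi_A$ with it.

\begin{prop}\label{induction}
For every $h\geq h_0$ there are an $\bF$-representation $V$ and an integer $N$ with the following properties.
\begin{enumerate}
\item $V$ has a chain of length $h$ as a subquotient.
\item Every crystalline lift of $V$ with weights in $[0,h]$ has determinant $\chi^{-N}\chi_w$ on inertia, for some $w\in\Sigma\cup\{0\}$.
\item $V$ has an $h$-covered deformation $\rho_A$ with determinant $\chi^{-N}\chi_A$ on $I_{K_\infty}$.
\end{enumerate}
\end{prop}

The induction uses the following theorem.

\begin{thm}[{\cite[Theorems 4.8.12 and 4.8.14]{EG23}}]\label{EG}
Fix labelled weights $\lambda=(\lambda_{\sigma,i})$. The mod $p$ representations with a crystalline lift of weights $\lambda$ are points of a closed algebraic substack of the Emerton--Gee stack, of finite type over a finite field and of dimension $D_\lambda=\sum_\sigma\#\{i<j:\lambda_{\sigma,i}\neq\lambda_{\sigma,j}\}$.
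\end{thm}

Hence the number of such representations over $\bF_q$, each counted with weight $1/|\Aut|$, is $O(q^{D_\lambda})$.

\begin{proof}[Proof of Proposition \ref{induction}]
We first treat $h=h_0$. Suppose that $eh_0<2(p-1)$. Take $V=1\oplus U$ and $\rho_A=\chi_A\oplus(U\otimes A)$, where $U$ is a chain of length $h_0$, and put $N=h_0(h_0+1)/2$. Only (2) needs proof. Let $T'$ be a lift and put $\fM=\fM(T')/\varpi$. By Lemma \ref{chain}, $\fM$ induces $\fU$ on $U$. By (S3), all of $0,\dots,h_0$ occur among the weights of $T'$ at each $\sigma$. Let $w_\sigma\in[0,h_0]$ be the remaining weight. The induced model of $V/U$ is $u^b\fS_\bF$ for some $b$, and
\[
0\leq\sum_{\sigma\mid\tau}w_\sigma=pb_{\tau-1}-b_\tau<2(p-1).
\]
So $b=0$ or $b=(1,\dots,1)$, and $w\in\Sigma\cup\{0\}$.

Otherwise $h_0=1$ and $e\geq2(p-1)\geq p+1$. With the notation of (\ref{seed}), consider the module
\[
\fM_A\oplus\fS_Ae_0\oplus\fS_Ae_1,\qquad\varphi(e_0)=\alpha e_0,\quad\varphi(e_1)=uaz+ue_0+Ee_1 .
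\]
It has height at most $1$, so it defines a $1$-covered representation $\rho_A$. Let $V$ be its reduction and put $N=1$. Then $V$ contains $1\oplus\psi$, where $\psi$ is the unramified character given by $e_0$. We choose $\alpha$ so that $\psi$ occurs only once in $V$. The quotient $V/1$ is a chain of length $1$, so (1) and (3) hold.

Let $T'$ and $\fM$ be as before. By Lemma \ref{chain} for $V/1$, both $0$ and $1$ are weights of $T'$ at each $\sigma$, the top piece of $\fM$ is generated by $e_1$, and $\psi$ occurs in $\fM^{\ur}$. The last fact shows that $\fM$ induces the \'etale model on $\psi\subset V$. Put $z_0=u^{-1}z$. The induced model of $V/\psi$ has a basis $u^bz_0,\ e_1+xz_0$, and
\[
\varphi(e_1+xz_0)=u^e(e_1+xz_0)+\xi z_0,\qquad\xi=u^{p+1}+\varphi(x)-u^ex .
\]
The bound on the height gives $v(\xi_\tau)\geq pb_{\tau-1}$. If $b\neq0$, then all $b_\tau\geq1$, because $pb_{\tau-1}\geq b_\tau$. So $u\mid\xi$, which forces $u\mid x$. Then the coefficient of $u^{p+1}$ in $\xi$ is $1$, and so $b=(1,\dots,1)$. Again the remaining weights lie in $\Sigma\cup\{0\}$.

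Now suppose that $V$, $N$ and $\rho_A$ have been constructed for $h-1$. Put $n=\dim V$, and let $T\to\rho_A$ be a covering lattice. We work over a large extension $\bF_q$ of $\bF$. Call an unramified character $\psi$ \emph{generic} if it is a constituent of neither $\bar T$ nor $\bar T(-1)$. This excludes a number of characters bounded independently of $q$. For generic $\psi$, the functor $\Ext^1(-,\psi)$ is exact on subquotients of $V(-1)$, and $\Ext^1(V(-1),\psi)$ has dimension $dn$.

Call a class in this group \emph{loose} if the extension has a model $\fM$ of height at most $h$ such that $\psi$ does not occur in $\fM^{\ur}$. The existence of such a model passes to direct sums and subquotients. So the loose classes, together with $0$, form a subspace. By exactness and Lemma \ref{chain}(2), there is a class whose extension has a chain of length $h$ with bottom piece $\psi$ as a subquotient. We call it a \emph{chain class}. By Lemma \ref{chain}(1), it is nonzero and not loose. So the subspace is proper.

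Fix $m>(d+1)n^2$. Consider the tuples $(\psi_i,c_i)_{1\leq i\leq m}$, where the $\psi_i$ are distinct generic characters and $c_i\in\Ext^1(V(-1),\psi_i)$ is not loose. There are $(1+o(1))q^{m+dmn}$ of them. Each gives an extension of $V(-1)$ by $\bigoplus\psi_i$. The isomorphisms between two such extensions correspond to the elements of $\Aut(V)\times((\bF_q^\times)^m\rtimes S_m)$ carrying one tuple to the other. So the weighted number of these extensions is at least
\[
(1+o(1))\,q^{dmn-n^2}/m!\,.
\]
Call $\lambda$ \emph{bad} if it consists of $m+n$ weights in $[0,h]$ at each $\sigma$, if $0$ occurs at least $m$ times at every $\sigma$, and if $0$ occurs more than $m$ times at some $\sigma$. There are finitely many bad $\lambda$, and for each of them
\[
D_\lambda\leq dmn-m+dn^2<dmn-n^2 .
\]
By Theorem \ref{EG}, for large $q$ we can choose the tuple so that its extension has no crystalline lift with bad weights. Choose one more generic character $\psi_0$ and a chain class $c_0$ for it. Let $V'$ be the extension of $V(-1)$ by $\Psi=\psi_0\oplus\dots\oplus\psi_m$ defined by $c_0,\dots,c_m$. We claim that $V'$ and $N+n$ have the required properties for $h$. Property (1) holds by the choice of $c_0$.

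Let $T'$ be a crystalline lift of $V'$ with weights in $[0,h]$. No $c_i$ is loose, so each $\psi_i$ occurs in $(\fM(T')/\varpi)^{\ur}=T'^{I_K}/\varpi$. As $\psi_i$ occurs only once in $V'$, it lifts to a direct summand $\tilde\psi_i$ of $T'^{I_K}$. The weights of $T'/\tilde\psi_0$ are not bad. So $T'/\bigoplus_{i\geq0}\tilde\psi_i$ has weights in $[1,h]$. Its twist by $\chi$ is a crystalline lift of $V$ with weights in $[0,h-1]$. This gives (2).

Finally, the relevant $H^2$ vanishes, so $V'$ deforms to an extension $\rho'_A$ of $\rho_A(-1)$ by $\Psi\otimes A$. Pull it back to $\bar T(-1)$, and lift the result by Lemma \ref{liftext}. We obtain a crystalline extension $T''$ of $T(-1)$ by an unramified lattice, with a surjection $T''\to\rho'_A$. By Lemma \ref{unitroot}, the image of $\fM(T'')$ is an extension of the image of $\fM(T(-1))$ by an \'etale lattice. So it has height at most $h$. This gives (3).
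\end{proof}

\begin{proof}[Proof of Theorem \ref{ramified}]
Take $\bar\rho=V$ as in Proposition \ref{induction}, and let $\rho$ be the universal deformation over $\Sh$. Consider the element $(\chi^N\det\rho)(\gamma)\in\Sh$, with $\gamma$ as in Lemma \ref{character}. It vanishes on every crystalline lift with weights in $[0,h]$, so it is $p$-power torsion by Theorem \ref{min}. Its value at $\rho_A$ is $\chi_A(\gamma)\neq0$.
\end{proof}

\begin{rmk}
In all our examples $\Rh\neq0$. In the unramified case this holds by construction. In the ramified case it is clear for $1\oplus U$, it follows from Theorem \ref{exact} in height one, and it is preserved in the inductive step by Lemma \ref{liftext}.
\end{rmk}

\end{document}
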